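\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Glue}{\mathrm{Glue}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of the counting formula for \\ twisted Fourier-Mukai partners of a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Ma's formula for the number of twisted Fourier-Mukai partners
of a projective $K3$ surface from one gluing construction and a parity argument.
We also obtain a short proof of his classification of the partners in Picard number $1$.
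\end{abstract}

\section{Introduction}

By the work of Mukai (\cite{Mu}) and Orlov (\cite{Or}),
two projective $K3$ surfaces are derived equivalent exactly when
their transcendental lattices are Hodge isometric.
Hosono-Lian-Oguiso-Yau (\cite{H-L-O-Y}) turned this criterion into a formula
for the number of Fourier-Mukai (FM) partners of a $K3$ surface $S$,
by counting the ways in which the transcendental lattice $T(S)$
can be completed to a $K3$ lattice.

A {\it twisted\/} FM partner of $S$ is a $K3$ surface $X$ with a Brauer class $\alpha$
such that $D^{b}(X,\alpha)\simeq D^{b}(S)$.
Such pairs arise from non-fine moduli spaces of sheaves (C\u ald\u araru \cite{Ca}),
and the Mukai-Orlov criterion was extended to them by
Huybrechts-Stellari (\cite{H-S1}, \cite{H-S2}) and Yoshioka (\cite{Yo}).
They were counted by Ma (\cite{Ma1}).
Our purpose is to give a simpler proof of his formula.

Write $\FM^{d}(S)$ for the set of twisted FM partners with ${\rm ord}(\alpha)=d$,
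taken up to isomorphism,
and $I^{d}(D_{NS(S)})$ for the set of isotropic elements of order $d$
in the discriminant form of the N\'eron-Severi lattice.
Each such element $x$ determines overlattices $M_{x}\supset NS(S)$, $T_{x}\supset T(S)$
and a character $\alpha_{x}$ of $T_{x}$ with kernel $T(S)$ (Sect.3.1).
The genus of $M_{x}$ splits into two parts.
A lattice $M$ lies in $\mathcal{G}_{1}(M_{x})$
if some isometry of $M$ acts trivially on $D_{M}$ and exchanges the two cones of positive vectors,
and it lies in $\mathcal{G}_{2}(M_{x})$ otherwise.

\begin{theorem}[Ma \cite{Ma1}; Theorem \ref{formula}]\label{main1}
For every projective $K3$ surface $S$ and every $d\geq 1$,
\begin{align*}
\#\FM^{d}(S)=\sum_{x}\Bigl\{\;
&\sum_{M\in\mathcal{G}_{1}(M_{x})}
\#\bigl(O_{Hodge}(T_{x},\alpha_{x})\backslash O(D_{M})/O(M)\bigr)\\
+\;\varepsilon(d)&\sum_{M\in\mathcal{G}_{2}(M_{x})}
\#\bigl(O_{Hodge}(T_{x},\alpha_{x})\backslash O(D_{M})/O(M)\bigr)\Bigr\},
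\end{align*}
where the outer sum is over $O_{Hodge}(T(S))\backslash I^{d}(D_{NS(S)})$,
and $\varepsilon(d)$ is $1$ for $d\leq 2$ and $2$ for $d\geq 3$.
\end{theorem}

The proof in \cite{Ma1} takes place in the extended N\'eron-Severi lattice.
It introduces a quotient of $\FM^{d}(S)$
and identifies each fiber with a set of embeddings of the hyperbolic plane
modulo an arithmetic group $\Gamma^{+}$.
It then compares $\Gamma^{+}$ with a larger group $\Gamma$
by means of anti-symplectic automorphisms,
and finally converts the $\Gamma$-orbits into double cosets.
We count in $H^{2}(X,\Z)$ instead.
Once the partners are sorted by $x$ and $M$, two steps remain:
\begin{itemize}
\item A partner is the same thing as a gluing of $M$ to $T_{x}$
      together with one of the two cones of $M$,
      modulo $O_{Hodge}(T_{x},\alpha_{x})\times O(M)$.
      The gluings alone give the double cosets.
\item The group $O_{Hodge}(T_{x},\alpha_{x})$ contains $-\id$ if $d\leq 2$
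      and has odd order if $d\geq 3$.
      This decides whether the choice of cone matters.
\end{itemize}
The embeddings of the hyperbolic plane, the groups $\Gamma$ and $\Gamma^{+}$,
the anti-symplectic automorphisms and the cyclicity of $O_{Hodge}(T(S))$ all disappear,
and no new external result replaces them.
We quote only Nikulin's lattice theory, the Torelli theorem with the surjectivity of the period map,
and the twisted derived Torelli theorem, all of which are used in \cite{Ma1}.
The Mukai lattice and Nikulin's uniqueness theorem enter the proof just once,
in the criterion for being a partner (Proposition \ref{criterion}).
The case $d=1$ is not assumed.

The idea of counting gluings is that of \cite{H-L-O-Y}.
Proposition \ref{criterion} and the sorting by $x$ are common to our proof and Ma's,
and we include their short proofs.
The simplification lies in Sect.3.2 and 3.3,
where the cone is carried along with the gluing and then removed by a stabilizer computation.
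Among later works, \cite{Ma2} identifies $\FM^{d}(S)$ with a set of cusps
and imports the count from \cite{Ma1}.
Partners of particular classes of twisted $K3$ surfaces are counted in
\cite{Pe}, \cite{Br} and \cite{J-M-M}.

Keeping track of the gluing and the cone also shortens the main application in \cite{Ma1},
whose case $d=1$ goes back to \cite{H-L-O-Y'}.

\begin{theorem}[Ma \cite{Ma1}; Proposition \ref{number}, Theorem \ref{partners}]\label{main2}
Suppose that $NS(S)=\Z H$ with $H$ ample and $(H,H)=2n$.
Then $\FM^{d}(S)$ is non-empty exactly when $d^{2}|n$.
In that case its members are, without repetition,
the twisted moduli spaces of stable sheaves on $S$
with the Mukai vectors listed in $(\ref{vectors})$.
\end{theorem}

Sect.2 collects the quoted results and deduces the criterion.
Sect.3 contains the two steps above, and Sect.4 adds up the outcome.
Sect.5, which is not needed for Theorem \ref{main1}, proves Theorem \ref{main2}.

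\begin{notation*}
Lattices are non-degenerate, $K3$ surfaces are projective over $\C$,
and equivalences are exact and $\C$-linear.
We write $\omega_{X}$ for a generator of $H^{2,0}(X)$ and $\rho(X)$ for the rank of $NS(X)$.
The Mukai lattice $\widetilde{H}(X,\Z)=H^{0}\oplus H^{2}\oplus H^{4}$ carries the pairing
$((a,l,b),(a',l',b'))=(l,l')-ab'-a'b$.
It contains the hyperbolic plane $U=H^{0}\oplus H^{4}$,
and we put $\widetilde{NS}(X)=U\oplus NS(X)$.
\end{notation*}

\section{Preliminaries}

\subsection{Even lattices}

Let $L$ be an even lattice and $D_{L}=L^{\vee}/L$ its discriminant group,
with the quadratic form $q_{L}:D_{L}\to\Q/2\Z$.
An isometry $g$ of lattices induces an isometry $\bar{g}$ of discriminant forms.
Let $I^{d}(D_{L})$ be the set of $x\in D_{L}$ of order $d$ with $q_{L}(x)=0$.
For such $x$, the lattice $\langle x,L\rangle\subset L^{\vee}$ is even
and has discriminant form $x^{\perp}/\langle x\rangle$.
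The genus $\mathcal{G}(L)$ is the finite set of isometry classes of even lattices
with the same signature and discriminant form as $L$
(see \cite[Proposition 1.4.1, Corollary 1.9.4]{Ni}).

A {\it gluing\/} of two even lattices $M$, $T$ is an isomorphism
$\lambda:D_{M}\to D_{T}$ with $q_{T}\circ\lambda=-q_{M}$.
We denote the set of gluings by $\Glue(M,T)$.

\begin{prop}[{\cite[\S 1.5, 1.6]{Ni}}]\label{gluing}
The assignment
\[
\lambda\;\mapsto\;\Lambda_{\lambda}:=\{(m,t)\in M^{\vee}\oplus T^{\vee}\mid\lambda(m+M)=t+T\}
\]
is a bijection from $\Glue(M,T)$ to the set of even unimodular overlattices of $M\oplus T$
in which $M$ and $T$ are primitive.
If $h:M\to M'$ and $g:T\to T'$ are isometries,
then $h\oplus g$ carries $\Lambda_{\lambda}$ onto $\Lambda_{\bar{g}\lambda\bar{h}^{-1}}$.
\end{prop}

\begin{prop}[{\cite[Theorem 1.14.2]{Ni}}]\label{uniqueness}
Let $L$ be an even indefinite lattice such that $D_{L}$ can be generated by ${\rm rk}(L)-2$ elements.
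Then $L$ is unique in its genus and $O(L)\to O(D_{L})$ is onto.
Equivalently, for any even lattice $L'$ of the same signature,
every isometry $D_{L}\to D_{L'}$ is induced by an isometry $L\to L'$.
\end{prop}

If $M$ has signature $(1,k)$, the set $\{v\in M\otimes\R\mid(v,v)>0\}$ has two components.
We call them the {\it cones\/} of $M$ and write $\mathcal{C}(M)=\{C,-C\}$ for the set of cones.
For $L$ of this signature,
$\mathcal{G}_{1}(L)$ consists of those $M\in\mathcal{G}(L)$
whose cones are exchanged by some $h\in O(M)$ with $\bar{h}=\id$,
and $\mathcal{G}_{2}(L)$ is the rest of $\mathcal{G}(L)$.

\subsection{Twisted $K3$ surfaces}

Let $X$ be a $K3$ surface.
Its {\it positive cone\/} is the cone of $NS(X)$ containing the ample classes.
Since $NS(X)=\omega_{X}^{\perp}\cap H^{2}(X,\Z)$ is non-degenerate,
\begin{equation}\label{minimal}
\text{no non-zero vector of } T(X)\otimes\Q \text{ is orthogonal to } \omega_{X}.
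\end{equation}
We use the Torelli theorem and the surjectivity of the period map in the following form.

\begin{theorem}[\cite{PS-S}, \cite{To}; see {\cite[Chapters 7, 8]{Hu}}]\label{Torelli}
$(1)$ If a Hodge isometry $\Phi:H^{2}(X',\Z)\to H^{2}(X,\Z)$ matches the positive cones,
then there is an isomorphism $f:X\to X'$ with $f^{\ast}=\Phi$ on $T(X')$.

$(2)$ Let $\Lambda$ be an even unimodular lattice of signature $(3,19)$,
and let $\omega\in\Lambda\otimes\C$ satisfy $(\omega,\omega)=0$ and $(\omega,\bar{\omega})>0$.
If $\omega^{\perp}\cap\Lambda$ contains a vector of positive square,
then $(\Lambda,\C\omega)$ is Hodge isometric to $H^{2}(X,\Z)$ for some $K3$ surface $X$.
\end{theorem}

In $(1)$, the map $f^{\ast}$ differs from $\Phi$ by reflections in $(-2)$-curves,
which act trivially on the transcendental lattice.

A twisted $K3$ surface is a pair $(X,\alpha)$ with $\alpha\in{\rm Br}(X)$.
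An isomorphism $(X,\alpha)\simeq(X',\alpha')$ is an isomorphism $f:X\to X'$ with $f^{\ast}\alpha'=\alpha$.
We use the natural identification ${\rm Br}(X)={\rm Hom}(T(X),\Q/\Z)$ (\cite[Chapter 18]{Hu})
and put $T(X,\alpha)={\rm Ker}(\alpha)$.

Choose a lift $B\in H^{2}(X,\Q)$ of $\alpha$.
The twisted Mukai lattice $\widetilde{H}(X,B,\Z)$ is the even unimodular lattice $\widetilde{H}(X,\Z)$,
of signature $(4,20)$, with the period $\exp(B)\omega_{X}$.
Its four positive directions have a natural orientation,
and its transcendental lattice $T(X,B)$ is Hodge isometric to $T(X,\alpha)$ (\cite[\S 2]{H-S1}).

\begin{theorem}\label{derived}
$(1)$ {\rm (\cite[Theorem 1.1]{C-S}, \cite[Theorem 0.4]{H-S1})}
An equivalence $D^{b}(X,\alpha)\simeq D^{b}(X',\alpha')$ induces a Hodge isometry
$\widetilde{H}(X,B,\Z)\simeq\widetilde{H}(X',B',\Z)$.

$(2)$ {\rm (\cite{Yo}, \cite[Theorem 0.1]{H-S2})}
Every orientation-preserving Hodge isometry between these lattices comes from an equivalence.
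\end{theorem}

The usual extension argument (cf.\ \cite{Mu}, \cite[Proposition 2.4]{Ma1}) gives the criterion we need.

\begin{prop}\label{criterion}
A twisted $K3$ surface $(X,\alpha)$ is a twisted FM partner of a $K3$ surface $S$
if and only if $T(X,\alpha)$ is Hodge isometric to $T(S)$.
\end{prop}

\begin{proof}
Necessity follows from Theorem \ref{derived} (1).
Conversely, let $g:T(S)\to T(X,B)$ be a Hodge isometry.
The orthogonal complements $N=U\oplus NS(S)$ and $N'$ of these lattices
in $\widetilde{H}(S,\Z)$ and $\widetilde{H}(X,B,\Z)$ have the same signature.
Let $\lambda$, $\lambda'$ be the gluings defined by the two Mukai lattices.
As $D_{N}=D_{NS(S)}$ is generated by ${\rm rk}(N)-2$ elements,
Proposition \ref{uniqueness} gives an isometry $h:N\to N'$ with $\bar{h}=(\lambda')^{-1}\bar{g}\lambda$.
By Proposition \ref{gluing}, $h\oplus g$ extends to a Hodge isometry
$\widetilde{H}(S,\Z)\to\widetilde{H}(X,B,\Z)$.
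Either this map or its composite with $-\id_{U}\oplus\id_{H^{2}(S,\Z)}$ preserves the orientation,
so Theorem \ref{derived} (2) applies.
\end{proof}

\section{Lattice-theoretic descriptions}

Fix a $K3$ surface $S$ and an integer $d\geq 1$,
and write $T=T(S)$, $\omega=\omega_{S}$, $G=O_{Hodge}(T)$.
We identify the groups $D_{NS(S)}$ and $D_{T}$ by the gluing defined by $H^{2}(S,\Z)$.
Their quadratic forms differ by a sign,
so $I^{d}(D_{NS(S)})=I^{d}(D_{T})$.
We denote this $G$-set by $I^{d}$.

\subsection{Sorting by isotropic elements}

For $x\in I^{d}$ put
\[
M_{x}=\langle x,NS(S)\rangle,\qquad T_{x}=\langle x,T\rangle .
\]
Give $T_{x}$ the period $\omega$,
and let $\alpha_{x}:T_{x}\to\Q/\Z$ be the character with kernel $T$
that takes the value $1/d$ on the coset $x$.
An isomorphism between pairs such as $(T_{x},\alpha_{x})$ or $(T(X),\alpha)$
means a Hodge isometry respecting the characters.
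By restriction to the kernels,
an isomorphism $(T_{x},\alpha_{x})\to(T_{y},\alpha_{y})$ is the same as
an element $g\in G$ with $\bar{g}(x)=y$.
In particular, the automorphism group of $(T_{x},\alpha_{x})$ is
\[
G_{x}:=O_{Hodge}(T_{x},\alpha_{x})=\{g\in G\mid\bar{g}(x)=x\}.
\]

The discriminant groups of $M_{x}$ and $T_{x}$ are both $x^{\perp}/\langle x\rangle$,
with opposite forms.
Hence an even lattice $M$ of signature $(1,\rho(S)-1)$ belongs to $\mathcal{G}(M_{x})$
exactly when $\Glue(M,T_{x})$ is non-empty.
For such $M$ define
\[
\FM(x,M)=\{(X,\alpha)\mid (T(X),\alpha)\simeq(T_{x},\alpha_{x}),\ NS(X)\simeq M\}/\simeq .
\]

\begin{lemma}\label{sorting}
The set $\FM^{d}(S)$ is the disjoint union of the sets $\FM(x,M)$
for $x\in G\backslash I^{d}$ and $M\in\mathcal{G}(M_{x})$.
\end{lemma}

\begin{proof}
These sets lie in $\FM^{d}(S)$ by Proposition \ref{criterion}.
They are disjoint because the isomorphism class of $(T_{x},\alpha_{x})$ determines the orbit of $x$.
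Given $(X,\alpha)\in\FM^{d}(S)$, identify ${\rm Ker}(\alpha)$ with $T$ by Proposition \ref{criterion}.
Then $T\subset T(X)\subset T^{\vee}$, and the coset $x=\alpha^{-1}(1/d)$ generates $T(X)/T$.
It has order $d$, and it is isotropic since $T(X)$ is even.
Thus $(T(X),\alpha)=(T_{x},\alpha_{x})$.
Finally, $H^{2}(X,\Z)$ glues $NS(X)$ to $T_{x}$, so $NS(X)\in\mathcal{G}(M_{x})$.
\end{proof}

\subsection{Gluings with a cone}

Fix $x\in I^{d}$ and $M\in\mathcal{G}(M_{x})$.
The group $K=G_{x}\times O(M)$ acts on $\Glue(M,T_{x})\times\mathcal{C}(M)$ by
\[
(g,h)\cdot(\lambda,C)=(\bar{g}\lambda\bar{h}^{-1},\,h(C)).
\]

\begin{prop}\label{bijection}
There is a bijection
\[
\FM(x,M)\;\simeq\;K\backslash\bigl(\Glue(M,T_{x})\times\mathcal{C}(M)\bigr).
\]
\end{prop}

\begin{proof}
A {\it marking\/} of $(X,\alpha)\in\FM(x,M)$ is a pair of isomorphisms
$a:NS(X)\to M$ and $b:(T(X),\alpha)\to(T_{x},\alpha_{x})$.
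By Proposition \ref{gluing}, $a\oplus b$ carries $H^{2}(X,\Z)$ onto $\Lambda_{\lambda}$
for a unique gluing $\lambda$, and $a$ carries the positive cone onto some $C\in\mathcal{C}(M)$.
The other markings are the pairs $(ha,gb)$ with $(g,h)\in K$,
and these yield $(g,h)\cdot(\lambda,C)$.
So the isomorphism class of $(X,\alpha)$ determines a $K$-orbit,
every point of which comes from a marking.

Suppose that $(X,\alpha)$ and $(X',\alpha')$ determine the same orbit.
Choose markings $(a,b)$ and $(a',b')$ yielding the same $(\lambda,C)$.
Then $\Phi=(a\oplus b)^{-1}(a'\oplus b')$ is a Hodge isometry $H^{2}(X',\Z)\to H^{2}(X,\Z)$.
It matches the positive cones and satisfies $\alpha\circ\Phi=\alpha'$ on $T(X')$.
Hence $(X,\alpha)\simeq(X',\alpha')$ by Theorem \ref{Torelli} (1).

Now let any $(\lambda,C)$ be given.
The lattice $\Lambda_{\lambda}$ is even unimodular of signature $(3,19)$,
and $\omega^{\perp}\cap\Lambda_{\lambda}=M$ by (\ref{minimal}).
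Theorem \ref{Torelli} (2) provides a $K3$ surface $X$
and a Hodge isometry $\Phi:H^{2}(X,\Z)\to\Lambda_{\lambda}$,
which necessarily maps $NS(X)$ onto $M$ and $T(X)$ onto $T_{x}$.
Replace $\Phi$ by $-\Phi$ if needed, so that the positive cone goes to $C$,
and then put $\alpha=\alpha_{x}\circ\Phi|_{T(X)}$.
The restrictions of $\Phi$ form a marking of $(X,\alpha)$ yielding $(\lambda,C)$.
\end{proof}

\subsection{Forgetting the cone}

\begin{lemma}\label{odd}
If $d\leq 2$, then $-\id\in G_{x}$. If $d\geq 3$, then $G_{x}$ is finite of odd order.
\end{lemma}

\begin{proof}
We have $-\id\in G_{x}$ exactly when $2x=0$, that is, when $d\leq 2$.
So it is enough to see that $G$ is finite and that $-\id$ is its only element of order $2$.
The group $G$ preserves the positive-definite plane
$\langle{\rm Re}\,\omega,{\rm Im}\,\omega\rangle\subset T\otimes\R$
and its negative-definite complement.
It is therefore a discrete subgroup of a compact group, hence finite.
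If $g\in G$ and $g^{2}=\id$, then $g\omega=\pm\omega$.
So $gt\mp t$ is orthogonal to $\omega$ for all $t\in T$, and $g=\pm\id$ by (\ref{minimal}).
\end{proof}

The next statement takes the place of the study of anti-symplectic automorphisms in \cite[Sect.3.3]{Ma1}.

\begin{prop}\label{fibers}
Every fiber of the projection
\[
K\backslash\bigl(\Glue(M,T_{x})\times\mathcal{C}(M)\bigr)\;\to\;K\backslash\Glue(M,T_{x})
\]
has one element if $M\in\mathcal{G}_{1}(M_{x})$,
and $\varepsilon(d)$ elements if $M\in\mathcal{G}_{2}(M_{x})$.
\end{prop}

\begin{proof}
The fiber over the orbit of $\lambda$ has one element
if some $(g,h)\in K$ fixes $\lambda$ and exchanges the cones, and two elements otherwise.
For $M\in\mathcal{G}_{1}(M_{x})$ there is, by definition, such an element of the form $(\id,h)$.
For $d\leq 2$ we can take $(-\id,-\id)$.

It remains to show that, for $d\geq 3$, the existence of such a $(g,h)$ forces $M\in\mathcal{G}_{1}(M_{x})$.
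The order $\ell$ of $g$ is odd by Lemma \ref{odd}, so $h^{\ell}$ still exchanges the cones.
Since $(g,h)^{\ell}=(\id,h^{\ell})$ fixes $\lambda$, the isometry $h^{\ell}$ acts trivially on $D_{M}$.
Thus $M\in\mathcal{G}_{1}(M_{x})$.
\end{proof}

\section{The counting formula}

For $x\in I^{d}$ and $M\in\mathcal{G}(M_{x})$, choose $\lambda_{0}\in\Glue(M,T_{x})$
and map $G_{x}$ to $O(D_{M})$ by $g\mapsto\lambda_{0}^{-1}\bar{g}\lambda_{0}$.
This defines the double cosets in Theorem \ref{main1}.
The bijection $O(D_{M})\to\Glue(M,T_{x})$, $\gamma\mapsto\lambda_{0}\gamma$,
takes them to the $K$-orbits. Hence
\begin{equation}\label{cosets}
\tau(x,M):=\#\bigl(G_{x}\backslash O(D_{M})/O(M)\bigr)=\#\bigl(K\backslash\Glue(M,T_{x})\bigr),
\end{equation}
whichever $\lambda_{0}$ is chosen.

\begin{theorem}\label{formula}
For every $K3$ surface $S$ and every $d\geq 1$,
\[
\#\FM^{d}(S)=\sum_{x\in G\backslash I^{d}}
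\Bigl\{\sum_{M\in\mathcal{G}_{1}(M_{x})}\tau(x,M)
+\varepsilon(d)\sum_{M\in\mathcal{G}_{2}(M_{x})}\tau(x,M)\Bigr\}.
\]
\end{theorem}

\begin{proof}
By Propositions \ref{bijection}, \ref{fibers} and (\ref{cosets}),
the set $\FM(x,M)$ has $\tau(x,M)$ elements if $M\in\mathcal{G}_{1}(M_{x})$
and $\varepsilon(d)\tau(x,M)$ elements if $M\in\mathcal{G}_{2}(M_{x})$.
Now sum over the decomposition in Lemma \ref{sorting}.
\end{proof}

This completes the proof of Theorem \ref{main1}.

\begin{remark}
For a twisted $K3$ surface $(S,\beta)$, take $T=T(S,\beta)$ and $I^{d}=I^{d}(D_{T})$,
and let $M$ run over the even lattices of signature $(1,\rho(S)-1)$ that can be glued to $T_{x}$.
The same argument shows that the resulting sum is the number of twisted $K3$ surfaces $(X,\alpha)$
with ${\rm ord}(\alpha)=d$ and $T(X,\alpha)$ Hodge isometric to $T$.
By Theorem \ref{derived} (1), it bounds the number of partners of $(S,\beta)$ of order $d$ from above
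(cf.\ \cite[Proposition 4.3]{Ma1}).
\end{remark}

\section{Twisted Fourier-Mukai partners in Picard number $1$}

Let $NS(S)=\Z H$ with $H$ ample and $(H,H)=2n$.
Since $T$ has odd rank, $G=\{\pm\id\}$ (\cite[Appendix B]{H-L-O-Y}).
Let $\varphi$ denote Euler's function.

\begin{prop}\label{number}
The set $\FM^{d}(S)$ is empty unless $m=n/d^{2}$ is an integer.
It has $\varphi(d)/\varepsilon(d)$ elements if $m=1$,
and $2^{t-1}\varphi(d)$ elements if $m$ has $t\geq 1$ distinct prime factors.
\end{prop}

\begin{proof}
An element of order $d$ in $D_{NS(S)}$ has the form $kH/d$ with $k\in(\Z/d\Z)^{\times}$,
and it is isotropic exactly when $d^{2}|n$.
In that case $G\backslash I^{d}$ has $\varphi(d)/\varepsilon(d)$ elements,
and each $M_{x}$ equals $M=\Z h$, where $h=H/d$ and $(h,h)=2m$.
This lattice is alone in its genus, and $O(M)=\{\pm\id\}$.

The group $O(D_{M})$ consists of the $c\in\Z/2m\Z$ with $c^{2}\equiv 1\bmod 4m$.
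Such $c$ is odd, and the condition says that $m$ divides the product of
the consecutive integers $(c\pm 1)/2$.
So the solutions $c=c(r,s)$ correspond bijectively to
the ordered factorizations $m=rs$ into coprime positive integers, by
\begin{equation}\label{crs}
c(r,s)\equiv -1\bmod 2r,\qquad c(r,s)\equiv 1\bmod 2s .
\end{equation}
If $m=1$, then $O(D_{M})$ is trivial and $M\in\mathcal{G}_{1}(M)$,
so each $x$ contributes $1$ in Theorem \ref{formula}.
If $m>1$, then $\#O(D_{M})=2^{t}$ and $-\id$ acts non-trivially on $D_{M}$,
so $M\in\mathcal{G}_{2}(M)$ and each $x$ contributes $2^{t-1}\varepsilon(d)$.
\end{proof}

Suppose that $n=d^{2}m$.
Let $A$ be a set of positive integers prime to $2n$ which forms a system of representatives
for $(\Z/d\Z)^{\times}$ if $m>1$, and for $(\Z/d\Z)^{\times}/\{\pm 1\}$ if $m=1$.
Consider the vectors
\begin{equation}\label{vectors}
v=(dr,\,kH,\,dk^{2}s),\qquad k\in A,\quad rs=m,\quad\gcd(r,s)=1,\quad r\geq s\geq 1 .
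\end{equation}
They are taken from \cite{Ma1}, where the idea of the construction is attributed to Oguiso.
Each $v$ is primitive and isotropic, with $(v,\widetilde{NS}(S))=d\Z$.

We use the following standard facts (\cite{Mu}, \cite{Ca}, \cite{H-S1}, \cite[\S 1, 2]{H-S2}).
The moduli space $X_{v}$ of Gieseker stable sheaves on $S$ with Mukai vector $v$ is a $K3$ surface,
and the obstruction $\alpha_{v}$ to a universal sheaf has order $d$.
A twisted universal sheaf gives an equivalence $D^{b}(X_{v},\alpha_{v})\simeq D^{b}(S)$,
whose action on Mukai lattices preserves the orientation and sends $(0,0,1)$ to $v$.
Moreover, an isomorphism of twisted $K3$ surfaces induces
an orientation-preserving Hodge isometry of twisted Mukai lattices fixing $(0,0,1)$.

\begin{theorem}\label{partners}
The map $v\mapsto(X_{v},\alpha_{v})$ is a bijection from the set of vectors $(\ref{vectors})$ to $\FM^{d}(S)$.
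\end{theorem}

\begin{proof}
Both sets have the same size by Proposition \ref{number}, so we need only prove injectivity.
Suppose that $(X_{v},\alpha_{v})\simeq(X_{v'},\alpha_{v'})$, and mark the data attached to $v'$ with primes.
The facts above give an orientation-preserving Hodge isometry $\Psi$ of $\widetilde{H}(S,\Z)$
with $\Psi(v)=v'$.
It acts on $T$ by a sign $e$, so Proposition \ref{gluing} gives
\begin{equation}\label{sign}
\Psi(z)-ez\in\widetilde{NS}(S)\qquad\text{for all } z\in\widetilde{NS}(S)^{\vee}.
\end{equation}
Put $h=H/d$ and $N=U\oplus\Z h$.
Both $N$ and $N^{\vee}$ lie between $\widetilde{NS}(S)$ and its dual, so $\Psi$ preserves them.
Applying (\ref{sign}) to $u=v/d=(r,kh,k^{2}s)\in N$, we get $k'\equiv ek\bmod d$.

Next choose $j\in\Z$ such that $r$ divides $1+jks$, and put
\[
y=\frac{(0,h,2ks)+2js\,u}{2m}
=\Bigl(j,\ (1+2jks)\frac{h}{2m},\ \frac{k(1+jks)}{r}\Bigr)\in N^{\vee}.
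\]
Then $(y,u)=0$ and $(y,y)=1/2m$, and $y\equiv c(r,s)h/2m$ modulo $N$ by (\ref{crs}).
Since $(u')^{\perp}/\Q u'$, taken in $N\otimes\Q$, is one-dimensional,
we have $\Psi(y)=\pm y'+\mu u'$ with $\mu\in\Q$.
Here $\mu u'\in N^{\vee}$ and the two outer coordinates of $u'$ are coprime, so $\mu\in\Z$.

We claim that the sign is $+$.
The plane with ordered basis $(u,y)$ is positive semi-definite.
It thus projects isomorphically onto every positive-definite plane in $N\otimes\R$,
and so orients the positive directions of $N$.
With $\theta=k/r$, the same oriented plane has the basis
$(1,\theta h,\theta^{2}m)$, $(0,h,2\theta m)$.
By continuity in $\theta$, the pairs $(u,y)$ and $(u',y')$ define the same orientation.
The map $\Psi$ preserves it, because $\pm\id$ preserves the orientation of
the two positive directions of $T$. This proves the claim.

Now (\ref{sign}) for $z=y$ gives $c(r',s')=e\,c(r,s)$.
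If $e=1$, then $(r',s',k')=(r,s,k)$.
If $e=-1$, then $(r',s')=(s,r)$.
As $r\geq s$ and $r'\geq s'$, this forces $r=s=m=1$,
and then $k'\equiv -k\bmod d$ implies $k'=k$ by the choice of $A$.
In both cases $v'=v$.
\end{proof}

\end{document}
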